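\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\title{Cylinder intersections and non-uniformity of bracket polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
A bracket polynomial is a function assembled from real polynomials by adding, multiplying and taking fractional parts. M. Tointon proved that if $\phi$ is a constant-free bracket polynomial of degree at most $k-1$ then the Gowers norm $\|e(\phi)\|_{U^k[N]}$ has a positive lower bound independent of $N$ and of the coefficients of $\phi$. His proof depends on the quantitative equidistribution theory of nilmanifolds.

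We give a short proof that uses only the pigeonhole principle and the Cauchy--Schwarz inequality. It yields an explicit bound in terms of $k$ and the number of brackets. It also removes the constant-free hypothesis, which settles a question left open by Tointon. The main step is to find a dense cylinder intersection on which $\phi(1+x_1+\cdots+x_k)$ is a sum of functions that each ignore one of the variables.

In an independent final section we derive Tointon's recurrence theorem from Folkman's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Szemer\'edi's theorem \cite{szem} guarantees long arithmetic progressions in every dense set of integers. W. T. Gowers \cite{gowers} based his quantitative proof of it on a family of norms that control the number of such progressions, and it has since been an important problem to understand which functions make these norms large.

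Let us recall the definitions. If $G$ is a finite abelian group and $g:G\to\C$, put $\Delta_h^*g(t):=g(t+h)\overline{g(t)}$ and
\begin{equation}\label{eq:norm}
\|g\|_{U^k(G)}:=\left(\E_{t,h_1,\ldots,h_k\in G}\,\Delta_{h_1}^*\cdots\Delta_{h_k}^*g(t)\right)^{1/2^k}.
\end{equation}
Functions on $[N]:=\{1,\ldots,N\}$ are handled by embedding $[N]$ in a cyclic group.

\begin{definition}[Gowers norm on an interval]\label{def:norm}
Let $k\ge2$ and $f:[N]\to\C$. Put $G:=\Z/2^kN\Z$, and let $\tilde f:G\to\C$ be the extension of $f$ by zero. Then
\[
\|f\|_{U^k[N]}:=\|\tilde f\|_{U^k(G)}/\|1_{[N]}\|_{U^k(G)}.
\]
\end{definition}

Write $e(t):=\exp(2\pi it)$. If $\phi$ is a polynomial of degree at most $k-1$ then $\|e(\phi)\|_{U^k[N]}=1$. In general, the inverse theorem of B. Green, T. Tao and T. Ziegler \cite{gtz} describes the bounded functions of large norm, or \emph{non-uniform} functions, in terms of nilsequences. These are closely related to \emph{bracket polynomials} such as $\alpha n\{\beta n^2+\gamma\}$, where $\{t\}$ denotes the representative of $t$ modulo $1$ in $(-1/2,1/2]$.

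M. Tointon \cite[Theorem 2.8]{tointon} proved that $e(\phi)$ is non-uniform whenever the bracket polynomial $\phi$ is \emph{constant free}, meaning that the polynomials from which it is built all vanish at $0$. He left open whether this hypothesis is needed \cite[Remark 1.5]{tointon}. Our purpose is to give a simple proof of his theorem, and to show that it is not.

\begin{theorem}[Non-uniformity of all bracket polynomials; rough statement]\label{thm:rough}
If $\phi$ is any bracket polynomial of degree at most $k-1$, then $\|e(\phi)\|_{U^k[N]}$ is at least an explicit positive constant determined by $k$ and the number of brackets in $\phi$.
\end{theorem}

The constant is given in Theorem \ref{thm:main}.

The difficulty lies in the jump of $\{t\}$ at $t=1/2$. Tointon deals with it by finding many $n$ at which the contents of all the brackets are far from the jump. For this he proves the following result.

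\begin{theorem}[Tointon's recurrence theorem; rough statement]\label{thm:rec.rough}
Finitely many constant-free bracket polynomials are simultaneously close to $0$ modulo $1$ on a positive proportion of $[N]$ once $N$ is large, uniformly in their coefficients.
\end{theorem}

His proof of Theorem \ref{thm:rec.rough} combines the representation of bracket polynomials on nilmanifolds, due to V. Bergelson and A. Leibman \cite{bl}, with the factorisation theorem of Green and Tao \cite{gt}. He also gives elementary proofs of non-uniformity in some special cases \cite[\S\S7--8]{tointon}. Bergelson and Leibman \cite{bl.ipr} later obtained uniform recurrence for a closely related class of functions from the polynomial Hales--Jewett theorem, without using nilmanifolds. Any route through Theorem \ref{thm:rec.rough} is tied to the constant-free hypothesis, however, because that theorem is false without it \cite[Remark 4.11]{tointon}.

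We use no recurrence theorem, and make no attempt to stay away from the jump. We substitute $n=1+x_1+\cdots+x_k$, which turns a polynomial of degree less than $k$ into a sum of functions that each ignore a variable. Taking the fractional part preserves this structure up to a bounded integer `carry'. Fixing the carry amounts to imposing two inequalities, and a symmetry argument (Lemma \ref{lem:key}) shows that they can be imposed by passing to a dense \emph{cylinder intersection}. We do this in Section \ref{sec:split}. In Section \ref{sec:norm} the theorem then follows from a standard consequence of the Cauchy--Schwarz inequality, which is proved in Appendix \ref{ap:cs}.

Several ingredients come from earlier work. Cylinder intersections, and the use of Cauchy--Schwarz to bound correlations with them, appear in the work of Babai, Nisan and Szegedy \cite{bns} on communication complexity. The observation that each monomial of a low-degree polynomial misses one of the variables was exploited in that subject by H\aa stad and Goldmann \cite{hg}; see Viola and Wigderson \cite{vw} for the connection with Gowers norms. The plan of making $\phi$ behave polynomially on a dense set and then removing the cut-off by Cauchy--Schwarz is Tointon's \cite[\S\S3--4]{tointon}. Finally, Lemma \ref{lem:key} is a statement of `strong Erd\H{o}s--Hajnal' type. Such statements were proved for semi-algebraic graphs by Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{apprs}, and versions for cylinder intersections were obtained under model-theoretic hypotheses by Chernikov and Westhead \cite{cw} and by Tong \cite{tong}. We do not use those results, and we do not know an earlier source for Lemma \ref{lem:key} itself.

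Theorem \ref{thm:rec.rough} is of independent interest, so we include a short proof in Section \ref{sec:rec}. Nothing else in the paper depends on that section.

\section{Bracket polynomials and their formulae}\label{sec:def}

In this section we fix terminology and state the main theorem precisely.

\begin{definition}[Bracket polynomials]\label{def:bracket}
A \emph{bracket polynomial} is a function $\Z\to\R$ together with a formula for it, built by the following rules. The rules also assign to the formula a \emph{degree} and a \emph{number of brackets}.
\begin{itemize}
\item A real polynomial has its usual degree and no brackets. All constants have degree $0$.
\item If $\phi$ has degree $d$ and $b$ brackets, then $-\phi$ has degree $d$ and $b$ brackets, and $\{\phi\}$ has degree $d$ and $b+1$ brackets.
\item If $\phi_i$ has degree $d_i$ and $b_i$ brackets for $i=1,2$, then $\phi_1+\phi_2$ has degree $\max(d_1,d_2)$ and $\phi_1\phi_2$ has degree $d_1+d_2$. Both have $b_1+b_2$ brackets.
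\end{itemize}
It is \emph{constant free} if every polynomial introduced by the first rule vanishes at $0$.
\end{definition}

Note that the degree of a subformula never exceeds that of the whole formula.

\begin{theorem}[Non-uniformity of all bracket polynomials; precise statement]\label{thm:main}
Let $k\ge2$ and put $K:=2\cdot9^k$. If $\phi$ is a bracket polynomial of degree at most $k-1$ with $b$ brackets, then for every $N\ge1$ we have
\[
\|e(\phi)\|_{U^k[N]}\ge4^{-k^2K^b}.
\]
\end{theorem}

\begin{remark}
In \cite{tointon} a formula with unspecified coefficients is called a \emph{bracket form}, and a choice of coefficients gives a \emph{realisation} of it. Every realisation $\phi$ of a form $\Phi$ of degree at most $k-1$ has degree at most $k-1$ and the same number of brackets as $\Phi$. Theorem \ref{thm:main} therefore gives $\|e(\phi)\|_{U^k[N]}\gg_\Phi1$, and \cite[Theorem 2.8]{tointon} is the case in which $\Phi$ is constant free.
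\end{remark}

\begin{remark}
Since constants are allowed, the theorem also covers formulae involving the floor function, by the identity $\lfloor t\rfloor=t-\frac12+\{\frac12-t\}$.
\end{remark}

\section{Bracket polynomials split on cylinder intersections}\label{sec:split}

In this section and the next we fix $k\ge2$ and $N\ge1$, and write $G=\Z/2^kN\Z$ and $K=2\cdot9^k$. The \emph{density} of a set $A\subset G^k$ is $\mu(A):=|A|/|G|^k$.

\begin{definition}[Cylinder intersections]
A \emph{cylinder intersection} is a set $C_1\cap\cdots\cap C_k\subset G^k$, where membership of a point $x$ in $C_i$ does not depend on the coordinate $x_i$.
\end{definition}

The intersection of two cylinder intersections is again a cylinder intersection.

\begin{definition}[Split functions]
For $0\le d\le k-1$, let $V_d$ be the space of finite sums of functions $G^k\to\R$ that each depend on at most $d$ coordinates.
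\end{definition}

These spaces increase with $d$, and $V_dV_{d'}\subset V_{d+d'}$ whenever $d+d'\le k-1$. By grouping terms, any $F\in V_{k-1}$ can be written as
\begin{equation}\label{eq:split}
F=F_1+\cdots+F_k,\qquad\text{with $F_i$ independent of $x_i$.}
\end{equation}

Represent the elements of $G$ by the integers $0,\ldots,2^kN-1$, and define $s:G^k\to\Z$ by
\[
s(x):=1+x_1+\cdots+x_k.
\]
Our goal in this section is the following result.

\begin{prop}[A bracket polynomial splits on a dense cylinder intersection]\label{prop:split}
Let $\phi$ be a bracket polynomial of degree $d\le k-1$ with $b$ brackets, and let $0<\sigma\le2^{-k}$. Then every cylinder intersection $C$ of density at least $\sigma$ contains a cylinder intersection of density at least $\sigma^{K^b}$ on which $\phi\circ s$ agrees with an element of $V_d$.
\end{prop}

We need two lemmas. The first says that a lower bound for a split function, known on an arbitrary dense set, persists on a dense cylinder intersection.

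\begin{lemma}\label{lem:key}
Let $0\le j\le k$, and let $F=F_1+\cdots+F_j$, where $F_i:G^k\to\R$ is independent of $x_i$. Let $0<\sigma\le1/2$, and let $A\subset G^k$ have density at least $\sigma$. Then there is a cylinder intersection $D$ such that
\[
\mu(A\cap D)\ge\sigma^{3^j}\qquad\text{and}\qquad F(x)\ge\min_AF\quad\text{for all }x\in D.
\]
\end{lemma}

The second uses this to deal with a single bracket.

\begin{lemma}\label{lem:bracket}
Let $F\in V_d$ with $d\le k-1$, and let $0<\sigma\le2^{-k}$. Then every cylinder intersection $C$ of density at least $\sigma$ contains a cylinder intersection of density at least $\sigma^K$ on which $\{F\}$ agrees with an element of $V_d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We use induction on $j$. If $j=0$ then $F=0$, and we take $D=G^k$.

Suppose that $j\ge1$, and write $x^y$ for the point obtained from $x$ by changing its $j$th coordinate to $y$. Choose $x\in G^k$ and $y\in G$ uniformly and independently. Conditional on the coordinates other than the $j$th, the points $x$ and $x^y$ are independent and identically distributed. By Cauchy--Schwarz they both lie in $A$ with probability at least $\sigma^2$, and so by symmetry
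\[
\Prob\big(x\in A,\ x^y\in A,\ F(x)\ge F(x^y)\big)\ge\sigma^2/2\ge\sigma^3.
\]
We may therefore fix $y$ so that the set
\[
A':=\{x\in A:x^y\in A,\ F(x)\ge F(x^y)\}
\]
has density at least $\sigma^3$. Since $F_j$ is independent of $x_j$, we have
\[
F'(x):=F(x)-F(x^y)=\sum_{i<j}\big(F_i(x)-F_i(x^y)\big),
\]
and the $i$th summand is independent of $x_i$. Also $F'\ge0$ on $A'$. The inductive hypothesis thus gives a cylinder intersection $D'$ on which $F'\ge0$, with $\mu(A'\cap D')\ge(\sigma^3)^{3^{j-1}}=\sigma^{3^j}$.

The condition $x^y\in A$ does not involve $x_j$, so $D:=\{x\in D':x^y\in A\}$ is a cylinder intersection. We have $A\cap D\supset A'\cap D'$, and every $x\in D$ satisfies $F(x)\ge F(x^y)\ge\min_AF$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bracket}]
Write $F=\sum_SF_S$, where $S$ runs over the $d$-element subsets of $[k]$ and $F_S$ depends only on the coordinates in $S$. Put
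\[
H:=\sum_S\{F_S\}.
\]
Then $H\in V_d$ and $\{H\}=\{F\}$. There are fewer than $2^k$ summands, so the integer $H-\{H\}$ takes at most $2^k$ values. Hence there is an integer $m$ for which
\[
A:=\{x\in C:m-\tfrac12<H(x)\le m+\tfrac12\}
\]
has density at least $2^{-k}\sigma\ge\sigma^2$.

By (\ref{eq:split}), Lemma \ref{lem:key} applies with $j=k$ to both $H$ and $-H$. Apply it to $H$ and $A$ to obtain $D_1$, and then to $-H$ and $A\cap D_1$ to obtain $D_2$. The cylinder intersection $C\cap D_1\cap D_2$ contains $A\cap D_1\cap D_2$, so its density is at least $(\sigma^2)^{3^k\cdot3^k}=\sigma^K$. At each of its points we have
\[
m-\tfrac12<\min_AH\le H(x)\le\max_AH\le m+\tfrac12.
\]
On this set, therefore, $\{F\}$ agrees with $H-m\in V_d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We use induction on the formula for $\phi$. If $\phi$ is a polynomial, then each monomial of $\phi(1+x_1+\cdots+x_k)$ involves at most $d$ variables. Thus $\phi\circ s\in V_d$, and $C$ itself will do. Negation preserves $V_d$.

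If $\phi$ is $\phi_1+\phi_2$ or $\phi_1\phi_2$, where $\phi_i$ has $b_i$ brackets, apply the inductive hypothesis to $\phi_1$ inside $C$, and then to $\phi_2$ inside the resulting set. This gives a cylinder intersection of density at least $(\sigma^{K^{b_1}})^{K^{b_2}}=\sigma^{K^b}$ on which each $\phi_i\circ s$ agrees with an element of $V_{\deg\phi_i}$. The sum or product of these two elements, as appropriate, lies in $V_d$.

If $\phi=\{\nu\}$, apply the inductive hypothesis to $\nu$, and then Lemma \ref{lem:bracket} with $\sigma^{K^{b-1}}$ in place of $\sigma$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:key} compares values of $F$ but never estimates their size. It therefore does not matter in Lemma \ref{lem:bracket} how close $H$ comes to $m\pm\frac12$. This is why we need neither recurrence nor any hypothesis on constant terms.
\end{remark}

\section{Split phases are non-uniform}\label{sec:norm}

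To pass from Proposition \ref{prop:split} to the Gowers norm we use the following standard inequality. Its short proof is in Appendix \ref{ap:cs}.

\begin{lemma}\label{lem:cs}
Let $g:G\to\C$. For each $i\in[k]$, let $u_i:G^k\to\C$ be independent of $x_i$ and satisfy $|u_i|\le1$. Then
\[
\Big|\E_{x\in G^k}\,g(x_1+\cdots+x_k)\prod_{i=1}^ku_i(x)\Big|\le\|g\|_{U^k(G)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The box
\[
B:=\{x\in G^k:0\le x_i<N/k\text{ for every }i\}
\]
is a cylinder intersection, since $k\ge2$. Its density is at least $(k2^k)^{-k}\ge4^{-k^2}$, and $s(B)\subset[N]$. By Proposition \ref{prop:split} and (\ref{eq:split}), it contains a cylinder intersection $C=C_1\cap\cdots\cap C_k$ of density at least $4^{-k^2K^b}$ on which
\[
\phi\circ s=F_1+\cdots+F_k,
\]
where $1_{C_i}$ and $F_i$ are independent of $x_i$.

Let $f$ be the restriction of $e(\phi)$ to $[N]$, let $\tilde f$ be as in Definition \ref{def:norm}, and put $u_i:=1_{C_i}e(-F_i)$. Then for every $x\in G^k$ we have
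\[
\tilde f(1+x_1+\cdots+x_k)\prod_{i=1}^ku_i(x)=1_C(x).
\]
The norm (\ref{eq:norm}) is invariant under translation, so Lemma \ref{lem:cs} gives $\|\tilde f\|_{U^k(G)}\ge\mu(C)$. Since $\|1_{[N]}\|_{U^k(G)}\le1$, we conclude that
\[
\|e(\phi)\|_{U^k[N]}\ge\mu(C)\ge4^{-k^2K^b}.\qedhere
\]
\end{proof}

\section{Recurrence of constant-free bracket polynomials}\label{sec:rec}

The proof of the main theorem is complete. We now prove Theorem \ref{thm:rec.rough} in the following form, which contains \cite[Theorem 4.10]{tointon}.

\begin{theorem}[Tointon's recurrence theorem; precise statement]\label{thm:rec}
For all $k,b\in\N$ and $\delta>0$ there is $R\in\N$ with the following property. Let $\theta_1,\ldots,\theta_r$ be constant-free bracket polynomials of degree at most $k-1$, and suppose that $\{\theta_1\},\ldots,\{\theta_r\}$ have $b$ brackets in total. If $N\ge R$, then at least $N/(2R^2)$ integers $n\in[N]$ satisfy $|\{\theta_i(n)\}|<\delta$ for every $i$.
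\end{theorem}

The method of this section is not new. It is a finite version of the idempotent-ultrafilter proof of polynomial recurrence; see \cite{berg}, and see \cite{bhm,kon} for related arguments with bracket polynomials. The closest finite result is that of \cite{bl.ipr}. In place of the polynomial Hales--Jewett theorem used there, we quote the following classical result.

\begin{theorem}[Folkman; see {\cite[\S3.4]{grs}}]\label{thm:folkman}
For all $k,c\in\N$ there is $R\in\N$ such that, whenever $[R]$ is coloured with $c$ colours, there is $h\in[R]^k$ for which the sums $\omega\cdot h$ with $\omega\in\{0,1\}^k\setminus\{\mathbf0\}$ all lie in $[R]$ and have the same colour.
\end{theorem}

We may assume that $\delta\le2^{-k}$. Let $\nu_1,\ldots,\nu_b$ be the contents of the $b$ brackets, so that each $\theta_i$ is among them. Partition $(-1/2,1/2]$ into $q:=\lceil2^k/\delta\rceil$ intervals of equal length, and colour each $n\in\N$ by recording which interval contains each $\{\nu_i(n)\}$. This uses at most $q^b$ colours.

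\begin{lemma}\label{lem:cube}
Let $h\in\N^k$, and suppose that the sums $\omega\cdot h$ with $\omega\in\{0,1\}^k\setminus\{\mathbf0\}$ all have the same colour. Then $|\{\nu_i(\omega\cdot h)\}|<\delta$ for all $i$ and $\omega$.
\end{lemma}

\begin{proof}
Every function $P:\{0,1\}^k\to\R$ is given by a unique multilinear polynomial, in which the coefficient of $\prod_{i\in S}\omega_i$ is
\[
c_S(P):=\sum_{T\subset S}(-1)^{|S\setminus T|}P(1_T).
\]
We show by induction that if $\psi$ is a subformula of some $\{\theta_i\}$ and has degree $d$, then $\omega\mapsto\psi(\omega\cdot h)$ has degree at most $d$. The stated inequality will be proved along the way. Polynomials, negations, sums and products are immediate, since $\omega_i^2=\omega_i$.

Suppose then that $\psi=\{\nu_i\}$, and put $P(\omega):=\psi(\omega\cdot h)$. By the inductive hypothesis $P$ is congruent modulo $1$ to a function of degree at most $d$. Hence $c_S(P)\in\Z$ whenever $|S|>d$, and in particular when $S=[k]$. Moreover $P(\mathbf0)=0$, because $\nu_i$ is constant free. Writing $|\omega|:=\sum_i\omega_i$, we have $\sum_{\omega\ne\mathbf0}(-1)^{|\omega|}=-1$, and so for each $\omega'\ne\mathbf0$
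\[
P(\omega')\equiv\sum_{\omega\ne\mathbf0}(-1)^{|\omega|}\big(P(\omega)-P(\omega')\big)\pmod1.
\]
By the hypothesis on colours, the right-hand side has absolute value less than $2^k/q\le\delta$. Since $P$ takes values in $(-1/2,1/2]$, it follows that $|P|<\delta$ everywhere, which is the stated inequality. Consequently $|c_S(P)|<2^k\delta\le1$ for every $S$. The coefficients with $|S|>d$ are integers, so they vanish, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Take $R$ from Theorem \ref{thm:folkman} with $c=q^b$. Given a positive integer $t\le N/R$, assign to each $a\in[R]$ the colour of $ta$, and let $h$ be the tuple that Theorem \ref{thm:folkman} provides. By Lemma \ref{lem:cube} applied to $th$, the integer $n=th_1\in[N]$ satisfies $|\{\theta_i(n)\}|<\delta$ for every $i$. Since $h_1\in[R]$, each $n$ arises from at most $R$ values of $t$. We thus obtain at least $\lfloor N/R\rfloor/R\ge N/(2R^2)$ distinct integers $n$.
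\end{proof}

\appendix
\section{The Cauchy--Schwarz bound for cylinder functions}\label{ap:cs}

Here we give the usual proof of Lemma \ref{lem:cs}. Formula (\ref{eq:norm}) gives $\|g\|_{U^1(G)}=|\E_tg(t)|$ and, for $k\ge2$,
\begin{equation}\label{eq:recursion}
\|g\|_{U^k(G)}^{2^k}=\E_h\|\Delta_h^*g\|_{U^{k-1}(G)}^{2^{k-1}}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:cs}]
We prove the inequality for an arbitrary finite abelian group $G$, by induction on $k\ge1$. When $k=1$ the function $u_1$ is constant, and the claim is clear.

For $k\ge2$, denote the average in the lemma by $\Lambda$, and write $z=(x_1,\ldots,x_{k-1})$ and $t=x_1+\cdots+x_{k-1}$. Since $u_k$ depends only on $z$, Cauchy--Schwarz gives
\begin{align*}
|\Lambda|^2&\le\E_z\Big|\E_y\,g(t+y)\prod_{i<k}u_i(z,y)\Big|^2\\
&=\E_{y,h}\,\E_z\,\Delta_h^*g(t+y)\prod_{i<k}u_i(z,y+h)\overline{u_i(z,y)}.
\end{align*}
For fixed $y$ and $h$, the inductive hypothesis and translation invariance bound the modulus of the average over $z$ by $\|\Delta_h^*g\|_{U^{k-1}(G)}$. Repeated use of Cauchy--Schwarz, followed by (\ref{eq:recursion}), now yields
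\[
|\Lambda|^2\le\E_h\|\Delta_h^*g\|_{U^{k-1}(G)}\le\Big(\E_h\|\Delta_h^*g\|_{U^{k-1}(G)}^{2^{k-1}}\Big)^{1/2^{k-1}}=\|g\|_{U^k(G)}^2.\qedhere
\]
\end{proof}

\end{document}
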